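\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\UE}{\mathfrak{U}^{ev}}
\newcommand{\nil}{\mathfrak{Nil}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theom}[lemm]{Theorem}
\newtheorem{propo}[lemm]{Proposition}
\newtheorem*{lem2}{Lemma}
\newtheorem*{coro2}{Corollary}
\theoremstyle{definition}
\newtheorem{blank}[lemm]{}
\newtheorem{ex}[lemm]{Example}

\title{A short proof of Guillot's theorems on the Chow rings\\
of symmetric groups and Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
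\maketitle

\begin{abstract}
Guillot showed that the mod $p$ Chow ring $CH^*BG$ is the inverse limit of the
Chow rings of the elementary abelian $p$-subgroups of $G$, for $G$ a symmetric
group and for most Chevalley groups. We give one elementary proof of both
results. The inverse limit for a wreath product is computed directly, from the
polynomials invariant under $t\mapsto t+v$, and the rest follows by transfer
from a Sylow subgroup.
\end{abstract}

\section*{Introduction}

\begin{blank}
Fix a prime $p$. Restricting a class in the mod $p$ Chow ring of $BG$ to all
the elementary abelian $p$-subgroups $E$ of $G$ defines the Quillen--Yagita map
$$Q_G: CH^*BG\longrightarrow L(G)=\varprojlim_E CH^*BE ,$$
the limit being taken over inclusions and conjugations. This map is bijective
exactly when $CH^*BG$ is $\nil$-closed as an evenly graded unstable module over
the Steenrod algebra (see \ref{nil}).

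The main results of Guillot's paper \cite{guillot} say that this happens for two
families. The first consists of the symmetric groups, at every prime, together
with certain wreath products $S_p\wr G$. The second consists of most Chevalley
groups over finite fields of characteristic $\ne p$ containing the $p$-th roots
of unity. We prove both results in full, as theorems \ref{mainsym} and
\ref{mainchev}.
\end{blank}

\begin{blank}
In \cite{guillot} the two families need different tools. Symmetric groups are
treated in the manner of Gunawardena--Lannes--Zarati \cite{glz} and H\`a--Lesh
\cite{halesh}. The Chow ring of a wreath product is embedded in its cohomology,
which is known by theorems of Nakaoka and Steenrod, and an even version of
Singer's functor $R_1$ is shown to preserve $\nil$-closed modules. For Chevalley
groups, surjectivity rests on the computation of their complex cobordism in
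\cite{guillot2}, which in turn comes from Morava K-theory. It also uses a theorem
of Dwyer--Miller--Wilkerson on Weyl group invariants and, in type $D$, the
Dwyer--Zabrodsky theorem and the Euler class of Edidin--Graham. Brokemper
\cite{brokemper} later computed the Chow rings of several classical groups in
another way, by specializing to the defining characteristic and using \'etale
homology.
\end{blank}

\begin{blank}
We replace all of this with one observation. Let $E$ be elementary abelian in
$G$, and consider the subgroup $\Z/p\times E$ of $\Z/p\wr G$. Multiplying the
generator of $\Z/p$ by an element of $E$ is an automorphism of this subgroup
which comes from a conjugation. So an element of $L(\Z/p\wr G)$ gives a polynomial in
$$CH^*B(\Z/p\times E)=\F_p[v,t_1,\dots,t_r]$$
that is unchanged by each substitution $t_i\mapsto t_i+v$. It is therefore a
polynomial in $v$ and the $t_i^p-v^{p-1}t_i$, and the latter are just the
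restrictions of the external $p$-th powers of the $t_i$. From this one sees that
the obvious generators of $CH^*B(\Z/p\wr G)$ map to a \emph{basis} of the limit,
which proves injectivity and surjectivity together.

The Chevalley groups then cost only a count of orders. Their Sylow subgroups are
products of iterated wreath products, and the bijectivity of $Q$ passes from a
Sylow subgroup to the whole group. Neither cohomology nor the Steenrod algebra
enters the proof of bijectivity. They appear only in \ref{nil}, where the result
is translated into the language of $\nil$-closed modules.
\end{blank}

\begin{blank}
Several ingredients are borrowed. Induction through Sylow subgroups and wreath
products goes back to Quillen \cite{quillen} and to \cite{glz}, and Lannes
\cite{lannes} uses it for the mod 2 cohomology of Coxeter groups. The
stratification in \ref{cut} is Totaro's \cite[lemma 8.1]{totaro}; we need only
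its easy part, which we prove. Totaro also showed, using cohomology, that $Q$ is
injective for iterated wreath products of $\Z/p$ \cite[\S9]{totaro}. The
invariants above are classical (see M\`ui \cite{mui}), and their kinship with
Singer's functor is known (see \cite{lz}, \cite{powell}). The Sylow subgroups of
the classical groups were found by Weir \cite{weir}, and such wreath products
serve in \cite{guillot}, \cite{guillot2} and \cite{brokemper} to prove
injectivity statements. What we add is the direct computation of the limit in
\ref{wreath}, and its use for surjectivity in both families.
\end{blank}

\begin{blank}\label{notations}{\bf Notations.}
In sections 1 and 2, groups are linear algebraic groups over $\C$; the reader
may think of finite groups. We write $CH^*G$ for the mod $p$ Chow ring of $BG$,
graded by codimension. In degrees $<s$ it is the mod $p$ Chow ring of any
\emph{approximation} $U/G$, where $U$ is open in a representation, its complement
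has codimension $\ge s$, the action on $U$ is free, and $U/G$ is
quasi-projective \cite[\S1]{totaro}. Limits are taken degree by degree, and $f_E$
is the component of $f\in L(G)$ at $E$. We use two standard facts
\cite[chapter 2]{book}.

(a) For $A$ finite abelian, first Chern classes identify $CH^*A$ with the
symmetric algebra on $\Hom(A,\C^*)/p$. Hence restriction to the $p$-torsion
subgroup $A[p]$ is bijective, and so is $Q_A$.

(b) For $H$ of finite index in $G$, push-forward along $U/H\to U/G$ defines the
transfer $\tr_H^G$. It satisfies $\tr_H^G(x\cdot y|_H)=\tr_H^G(x)\,y$ and
$\tr_H^G(1)=[G:H]$, as well as the double coset formula. If $p\nmid[G:H]$,
restriction is thus injective and transfer is surjective.
\end{blank}

\begin{blank}{\bf Organization of the paper.}
Section 1 contains two formal remarks on $Q_G$. Section 2 deals with wreath
products and symmetric groups, and section 3 with Chevalley groups. Section 4,
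which the two theorems do not need, recovers the description by Weyl group
invariants and adds four cases left open in \cite{guillot}.
\end{blank}

\section{Localization and transfer}

\begin{blank}\label{nil}{\bf $\nil$-closed modules.}
Let $\UE$ be the category of evenly graded unstable modules over the mod $p$
Steenrod algebra. With its degrees doubled, $CH^*G$ belongs to $\UE$
\cite{brosnan}. A module is \emph{nilpotent} if the top Steenrod operation, which
on a Chow ring is $x\mapsto x^p$, is locally nilpotent on it. A module $M$ is
\emph{reduced} if $\Hom(N,M)=0$ for all nilpotent $N$, and \emph{$\nil$-closed}
if in addition $\Ext^1(N,M)=0$ for all such $N$. We recall the usual dictionary.

\begin{lem2}
$Q_G$ is bijective if and only if $CH^*G$ is $\nil$-closed.
\end{lem2}

\begin{proof}
The module $H^*(BE,\F_p)$ is injective among all unstable modules
\cite[3.1.1]{schwartz}. Its largest evenly graded submodule $CH^*E$ is therefore
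injective in $\UE$, and it is reduced, being a polynomial ring. So $L(G)$ is the
kernel of a map $I\to J$ between reduced injectives, both being products of
modules $CH^*E$. For $N$ nilpotent we get $\Hom(N,L(G))=0$, and $\Ext^1(N,L(G))$
is a quotient of $\Hom(N,I/L(G))\subset\Hom(N,J)=0$. Thus $L(G)$ is
$\nil$-closed, which gives ``only if''.

For the converse, the kernel and cokernel of $Q_G$ are always nilpotent, by
Yagita \cite{yagita} for finite $G$ and Hemminger \cite{hemminger} in general.
If $CH^*G$ is $\nil$-closed, the kernel vanishes and the cokernel is a direct
summand of the reduced module $L(G)$, so it vanishes too.
\end{proof}

The converse is used only to interpret the hypothesis on $G$ in the first
sentence of theorem \ref{mainsym}. The results for $S_n$ and for Chevalley groups
do not depend on it.
\end{blank}

\begin{lemm}\label{sylow}
Let $H\subset G$ have finite index prime to $p$. If $Q_H$ is bijective, so is
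$Q_G$.
\end{lemm}

\begin{proof}
Injectivity follows from that of restriction to $H$. Given $f\in L(G)$, choose
$y\in CH^*H$ with $y|_E=f_E$ for all $E\subset H$. Now let $E\subset G$, and put
$E_g=E\cap gHg^{-1}$. The double coset formula and the compatibility of $f$ give
$$(\tr_H^Gy)|_E=\sum_{g\in E\backslash G/H}\tr_{E_g}^E(f_E|_{E_g})
=\sum_{g\in E\backslash G/H}[E:E_g]\,f_E=[G:H]\,f_E .$$
So $f$ is the image of $[G:H]^{-1}\tr_H^Gy$.
\end{proof}

\section{Wreath products and symmetric groups}

\begin{blank}\label{power}{\bf External powers.}
Let $C=\langle\sigma\rangle$ be the group of $p$-th roots of unity, and let
$\Gamma=C\wr G=C\ltimes G^p$. Write $v\in CH^1\Gamma$ for the Chern class of the
character $\Gamma\to C\subset\C^*$, and $\tau$ for the transfer from $G^p$ to
$\Gamma$. We embed $G$ diagonally in $G^p$, so that $C\times G$ is the centralizer
of $\sigma$.

Let $C$ act by scalars on $S=\Aff^m\setminus\{0\}$, with $m$ large. If $X=U/G$
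approximates $BG$, then $B\Gamma$ is approximated by
$$Y=(U^p\times S)/\Gamma=(X^p\times S)/C .$$
For a cycle $z$ on $X$, the invariant cycle $z^{\times p}\times S$ descends to a
cycle $Pz$ on $Y$. This respects rational equivalence, because the $p$-th fibre
power of a family of cycles over $\Aff^1$ is a family of invariant cycles
(cf.\ \cite[\S7]{totaro}, \cite{brosnan}). Expanding $(z+z')^{\times p}$ shows
that $P$ is well defined mod $p$, and that it is additive modulo the image of
$\tau$. We obtain maps
$$P:CH^dG\to CH^{pd}\,\Gamma\qquad\text{with}\qquad (Px)|_{G^p}=x^{\times p}.$$
External products of cycles commute with flat pull-back and finite push-forward.
So $P$ is independent of the approximation, and commutes with restriction to a
subgroup $H\subset G$ and with transfer from one of finite index ($C\wr H$
taking the place of $\Gamma$).

For $E$ elementary abelian, let $\St:CH^*E\to CH^*(C\times E)=(CH^*E)[v]$ be the
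ring homomorphism such that
$$\St(t)=\prod_{a\in\F_p}(t+av)=t^p-v^{p-1}t\qquad(t\in CH^1E).$$
It is natural in $E$.

\begin{lem2}
For $E\subset G$ we have $\tau(y)|_{C\times E}=0$ and
$(Px)|_{C\times E}=\St(x|_E)$.
\end{lem2}

\begin{proof}
By the double coset formula, $\tau(y)|_{C\times E}=\tr_E^{C\times E}(y|_E)$. This
is zero, since $y|_E$ extends to $C\times E$ and the index is $p$. Both sides of
the second formula are therefore additive, and we may assume that $G=E$ and that
$x$ is a product of classes of degree one. Then $x$ is the top Chern class of a
sum $V$ of characters, so it is the class of the zero section in the
approximation $(U\times V)/E$. Hence $Px$ is the top Chern class of the
representation $V^p$ of $\Gamma$. On $C\times E$ this representation is
$\C[C]\otimes V$, with top Chern class $\St(x)$.
\end{proof}
\end{blank}

\begin{blank}\label{cut}{\bf Generators.}
A variety is \emph{cut} (into open subsets of affine spaces) if it has a finite
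filtration by closed subsets whose successive differences, the \emph{pieces},
are isomorphic to open subsets of affine spaces. By the localization sequence
\cite[1.8, 1.9]{fulton}, the closures of the pieces span its Chow groups.

Call $G$ \emph{admissible} if it has a subgroup $H$ of finite index prime to $p$
such that $BH$ has cut approximations in every range of degrees. Then $CH^*G$ is
finite-dimensional in each degree. This is the geometric hypothesis of
\cite[\S2]{guillot}. The cycle map of $G$ is also assumed injective there, but we
shall not need that.

\begin{lem2}
\begin{enumerate}
\item Finite cyclic groups are admissible.
\item If $G$ and $G'$ are admissible, so is $G\times G'$, and
$CH^*G\otimes CH^*G'\to CH^*(G\times G')$ is surjective.
\item If $G$ is admissible, so is $\Gamma=C\wr G$, and $CH^*\Gamma$ is spanned by
the image of $\tau$ and the classes $v^iPx$, for $i\ge0$ and $x\in CH^*G$
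homogeneous.
\end{enumerate}
\end{lem2}

\begin{proof}
Let the group $\mu_n$ act on $\Gm$ by multiplication, and linearly on a vector
space $V$ with coordinates $z_l$ of weights $a_l$. The functions $z_ls^{-a_l}$ and
$s^n$, where $s$ is the coordinate on $\Gm$, give an isomorphism
\begin{equation}\label{untwist}
(V\times\Gm)/\mu_n\cong V\times\Gm .
\end{equation}
Cut $S$ into the pieces $S^{(i)}=\{0\}^i\times\Gm\times\Aff^{m-i-1}$, for
$0\le i<m$. By (\ref{untwist}) their images cut $S/\mu_n$, which proves 1.

For 2 and 3, recall that transfer from a subgroup of index prime to $p$ is
surjective. It commutes with external products, with $\tau$, with $P$ and with
multiplication by $v$. So we may assume that $BG$ and $BG'$ themselves have cut
approximations $X$ and $X'$. Products of pieces cut $X\times X'$, and 2 follows.

Let $X_1,X_2,\dots$ be the pieces of $X$, numbered so that each
$X_1\cup\dots\cup X_j$ is closed. The images in $Y$ of the sets
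$$X_{j_1}\times\dots\times X_{j_p}\times S^{(i)},$$
listed by increasing $j_1+\dots+j_p-i$, are the successive differences of a
filtration by closed subsets. If the $j$'s are not all equal, the set is disjoint
from its other translates under $C$. It then maps isomorphically onto its image,
whose closure is a push-forward from $X^p\times S$ and so lies in the image of
$\tau$. If they all equal $j$, the set is an invariant open subset of
$V\times\Gm$ for a representation $V$ of $C$. Its image is then open in an affine
space by (\ref{untwist}), and the closure of this image has class
$v^iP[\overline{X_j}]$. This proves 3.
\end{proof}
\end{blank}

\begin{blank}\label{product}{\bf Good groups.}
Call $G$ \emph{good} if it is admissible and $Q_G$ is bijective. Finite cyclic
groups are good, by \ref{notations}(a) and \ref{cut}.

\begin{lem2}
If $G$ and $G'$ are good, so is $G\times G'$, and
$CH^*(G\times G')=CH^*G\otimes CH^*G'$.
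\end{lem2}

\begin{proof}
An elementary abelian subgroup of $G\times G'$ lies in the product of its two
projections, and this product is compatible with inclusions and conjugations.
Hence
$$L(G\times G')=\varprojlim_{E'}\,\varprojlim_{E}\;CH^*E\otimes CH^*E'
=L(G)\otimes L(G').$$
The limits commute with the tensor products because $CH^*E'$ and $L(G)=CH^*G$ are
finite-dimensional in each degree. So the composite
$CH^*G\otimes CH^*G'\to CH^*(G\times G')\to L(G\times G')$ is bijective. The first
map is surjective by \ref{cut}, so both maps are bijective.
\end{proof}
\end{blank}

\begin{lemm}\label{conj}
Every elementary abelian $p$-subgroup of $\Gamma$ either lies in $G^p$ or is
conjugate to $C\times E$ for some $E\subset G$. Moreover, for $e\in E$, the
automorphism of $C\times E$ which fixes $E$ pointwise and sends $\sigma$ to
$e\sigma$ is a conjugation in $\Gamma$.
\end{lemm}

\begin{proof}
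We number the factors so that, for $h=(h_1,\dots,h_p)\in G^p$,
$$h\sigma h^{-1}=(h_1h_p^{-1},\,h_2h_1^{-1},\,\dots,\,h_ph_{p-1}^{-1})\,\sigma .$$
An elementary abelian subgroup not contained in $G^p$ has an element $g\sigma$
with $g\in G^p$. The relation $(g\sigma)^p=1$ gives $g_p\cdots g_1=1$, so
$g\sigma=h\sigma h^{-1}$ with $h_i=g_i\cdots g_1$. After conjugation, the subgroup
therefore contains $C$ and lies in $C\times G$, so it is of the form $C\times E$.
For the last statement take $h_i=e^i$.
\end{proof}

\begin{lemm}\label{invariants}
The map $\F_p[v]\otimes CH^*E\to CH^*(C\times E)$ given by
$v^i\otimes y\mapsto v^i\St(y)$ is injective. Its image is the ring of invariants
of the automorphisms in \ref{conj}.
\end{lemm}

\begin{proof}
Write $CH^*(C\times E)=\F_p[v,t_1,\dots,t_r]$. The automorphisms fix $v$ and act
by $t_i\mapsto t_i+a_iv$, with arbitrary $a_i\in\F_p$. Treating one variable at a
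time, it suffices to show the following. If $R$ is a domain of characteristic $p$
and $0\ne v\in R$, then the invariants of $t\mapsto t+v$ in $R[t]$ form a
polynomial ring over $R$ on $u=t^p-v^{p-1}t$.

The polynomial $u$ is invariant and monic. When an invariant is divided by $u$,
the quotient and remainder are unique, hence invariant. The remainder has degree
$<p$ and takes the same value at the $p$ points $av$, so it is constant. Conclude
by induction on the degree.
\end{proof}

\begin{propo}\label{wreath}
If $G$ is good, so is $\Gamma=C\wr G$.
\end{propo}

\begin{proof}
By \ref{cut}, $\Gamma$ is admissible. Put $M=CH^*G=L(G)$, so that
$CH^*G^p=L(G^p)=M^{\otimes p}$ by \ref{product}. Choose a homogeneous basis
$\{b\}$ of $M$. The words $b_1\otimes\dots\otimes b_p$ form a basis of
$M^{\otimes p}$ which is permuted by $C$, and its fixed elements are the
$b^{\otimes p}$. Let $w$ run through representatives of the free orbits, and let
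$Nw$ be the sum of the orbit of $w$. The map $\tau$ is constant on orbits, and
$\tau(b^{\otimes p})=\tau((Pb)|_{G^p})=p\,Pb=0$. Also $P$ is additive modulo the
image of $\tau$, which is an ideal. So by \ref{cut}
\begin{equation}\label{span}
\text{the classes $v^iPb$ and $\tau(w)$ span $CH^*\Gamma$.}
\end{equation}
It is enough to show that their images form a basis of $L(\Gamma)$.

Let $f\in L(\Gamma)$. By \ref{conj} and \ref{invariants}, for each $E\subset G$ we
can write
$$f_{C\times E}=\sum_i v^i\St(y_{i,E})$$
with unique $y_{i,E}\in CH^*E$. By uniqueness and the naturality of $\St$, the
family $y_i=(y_{i,E})_E$ is compatible with inclusions and conjugations in $G$,
that is, $y_i\in L(G)=M$. This defines a linear map
$$\rho:L(\Gamma)\to\F_p[v]\otimes M,\qquad \rho(f)=\sum_i v^i\otimes y_i .$$
By \ref{power}, it sends the $Q_\Gamma(v^iPb)$ to the basis $v^i\otimes b$ of its
target, and it kills the $Q_\Gamma(\tau(w))$. It remains to see that the latter
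form a basis of $\ker\rho$.

They are linearly independent, because $\tau(w)|_{G^p}=Nw$. Now let
$f\in\ker\rho$, so that $f$ vanishes on every $C\times E$. Its image in
$L(G^p)=M^{\otimes p}$ is invariant under $C$, so it has the form
$$\sum_w\alpha_wNw+\sum_b\beta_b\,b^{\otimes p}\qquad(\alpha_w,\beta_b\in\F_p).$$
Restrict this to a diagonal subgroup $E$, where $f$ and all the $Nw$ vanish. We
get $(\sum\beta_b\,b|_E)^p=0$, hence $\sum\beta_b\,b|_E=0$. This holds for all $E$
and $Q_G$ is injective, so all $\beta_b$ are zero. Therefore
$f-\sum\alpha_wQ_\Gamma(\tau(w))$ vanishes on the elementary abelian subgroups of
$G^p$ and on every $C\times E$. By \ref{conj} it is zero.
\end{proof}

\begin{blank}\label{iterate}
Let $\Sigma_n$ be a Sylow $p$-subgroup of $S_n$. If $n=\sum n_ip^i$ in base $p$,
then $\Sigma_n\wr G$ is the product over $i$ of $n_i$ copies of
$C\wr\dots\wr C\wr G$, with $i$ factors $C$. By \ref{product} and \ref{wreath},
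\emph{if $G$ is good then so is $\Sigma_n\wr G$.}
\end{blank}

\begin{theom}\label{mainsym}
If $G$ is admissible and $CH^*BG$ is $\nil$-closed, then $CH^*B(S_n\wr G)$ is
$\nil$-closed for every $n$. In particular, for every $n$ and every prime $p$, the
module $CH^*BS_n$ is $\nil$-closed and
$$CH^*BS_n=\varprojlim_E CH^*BE .$$
\end{theom}

\begin{proof}
By \ref{nil}, $G$ is good. So is $\Sigma_n\wr G$, which has index prime to $p$ in
$S_n\wr G$. Apply \ref{sylow} and \ref{nil}. For $S_n$, start with the good group
$G=1$.
\end{proof}

\section{The Chevalley groups}

\begin{blank}\label{list}{\bf The groups considered.}
From now on $G$ is a Chevalley group, meaning a split connected reductive group
over $\Z$. It has rank $r$, split maximal torus $T$ and Weyl group $W$. The prime
$p$ is odd, and $k$ is a field with $q\equiv1\pmod p$ elements; equivalently, $k$
is finite of characteristic $\ne p$ and contains the $p$-th roots of unity. The
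Chow ring of the finite group $G(k)$ is still taken over $\C$. Guillot's list is:
\begin{itemize}
\item $GL_n$, $Sp_{2n}$ and $Spin_n$;
\item $SL_n$, if $p\nmid n$;
\item $G_2$ and $F_4$ if $p>3$, \ $E_6$ if $p>5$, \ $E_7$ and $E_8$ if $p>7$.
\end{itemize}
Two groups are \emph{locally isomorphic} if they are joined by a chain of central
isogenies whose kernels $Z$ have $|Z(k)|$ prime to $p$. These are the isogenies
allowed in \cite{guillot}. The simply connected groups in the list have centres
of order prime to $p$. So if the universal cover of a semisimple group is a
product of them, the group is locally isomorphic to that product.
\end{blank}

\begin{blank}\label{order}{\bf Orders.}
We use Chevalley's formula \cite[\S2.9]{carter}
$$|G(k)|=q^{\ell}\prod_{i=1}^r(q^{d_i}-1),\qquad \prod_{i=1}^r d_i=|W|,$$
where $\ell$ is the number of positive roots and the $d_i$ are the degrees of $W$.
As $p$ is odd and divides $q-1$, the numbers $q^d-1$ and $d(q-1)$ have the same
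$p$-part. Writing $n_p$ for the $p$-part of $n$, we obtain
\begin{equation}\label{ppart}
|G(k)|_p=|T(k)|_p\cdot|W|_p .
\end{equation}
The formula also shows that $|G'(k)|=|G(k)|$ for a central isogeny $G'\to G$. If
the kernel of $G'(k)\to G(k)$ has order prime to $p$, a Sylow $p$-subgroup of
$G'(k)$ therefore maps isomorphically onto one of $G(k)$.
\end{blank}

\begin{theom}\label{mainchev}
Let $p$ and $k$ be as in \ref{list}, and let $G$ be locally isomorphic to a
product of groups in the list. Then the Sylow $p$-subgroups of $G(k)$ are good.
Consequently $CH^*BG(k)$ is $\nil$-closed in $\UE$, and
$$CH^*BG(k)=\varprojlim_E CH^*BE .$$
\end{theom}

\begin{proof}
By \ref{sylow} and \ref{nil}, only the first assertion needs proof. By \ref{order}
and \ref{product} we may assume that $G$ is in the list, and we may replace
$Spin_n$ by $SO_n$.

If $G$ is exceptional, the bound on $p$ ensures that $p\nmid|W|$. By
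(\ref{ppart}) a Sylow subgroup lies in $T(k)$. It is a product of cyclic groups,
so it is good.

Otherwise $G$ contains $GL_r$, and we take for $T$ its diagonal torus. Indeed
$g\mapsto g\oplus(\det g)^{-1}$ embeds $GL_r$ in $SL_{r+1}$, and
$g\mapsto g\oplus{}^tg^{-1}$ embeds it in $Sp_{2r}$ and in
$SO_{2r}\subset SO_{2r+1}$. The ratio $|W|/r!$ equals $n$ for $SL_n$ and is a power
of $2$ in the other cases, so it is prime to $p$. By (\ref{ppart}), the group
$S_r\wr k^*$ of monomial matrices has index prime to $p$ in $G(k)$. Thus
$\Sigma_r\wr A$ is a Sylow subgroup of $G(k)$, where $A$ is the Sylow $p$-subgroup
of the cyclic group $k^*$. It is good by \ref{iterate}.
\end{proof}

\section{Chevalley groups: complements}

\begin{blank}{\bf Weyl group invariants.}
In \cite{guillot} the theorem is also expressed in the following form.

\begin{coro2}
Under the hypotheses of \ref{mainchev}, $CH^*BG(k)=(CH^*BT(k))^W$.
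\end{coro2}

\begin{proof}
We first check that every elementary abelian $p$-subgroup $E$ of $G(k)$ is
conjugate into $T(k)$, which is a special case of results of Steinberg
\cite{steinberg}. For the groups treated in the proof of \ref{mainchev}, Sylow's
theorem moves $E$ into $T(k)$ or $GL_r(k)$. In the latter group $E$ can be
diagonalized, since $k$ contains the $p$-th roots of unity. The property clearly
passes to products. Next let $B=T\ltimes U$ be a Borel subgroup. As $|U(k)|$ is
prime to $p$, the group $E$ is conjugate into $T(k)$ if and only if it fixes a
point of $G(k)/B(k)=(G/B)(k)$. The isogenies of \ref{list} identify the flag
varieties and, by \ref{order}, the Sylow subgroups. So they preserve the property
in both directions.

Now recall the Bruhat decomposition: $G(k)$ is the disjoint union of the sets
$U(k)\,n\,U(k)$ for $n\in N_G(T)(k)$ \cite[\S2.5]{carter}. Suppose that $g$ lies in
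the set indexed by $n$, and that $gt=t'g$ with $t,t'\in T(k)$. Then $gt$ lies in the
sets indexed by $nt$ and by $t'n$, so $nt=t'n$. Hence any conjugation between
subgroups of $T(k)$ is induced by an element of $W$.

These two facts give $L(G(k))=(CH^*(T(k)[p]))^W$, which is $(CH^*T(k))^W$ by
\ref{notations}(a).
\end{proof}
\end{blank}

\begin{blank}{\bf Four more cases.}
Theorem \ref{mainchev} remains true if the pairs $(G,p)=(E_6,5)$, $(E_7,5)$,
$(E_7,7)$ and $(E_8,7)$, left open in \cite{guillot}, are added to the list. In each
case $|W|_p=p$ and the root system has a closed subsystem of type $A_p$, visible
in the extended Dynkin diagram. Together with $T$ it generates a split reductive
subgroup $H$ with Weyl group $S_{p+1}$, and $H(k)$ has index prime to $p$ in $G(k)$
by (\ref{ppart}). The group $H$ is the quotient of $SL_{p+1}\times\Gm^{r-p}$ by a
central subgroup which embeds in $\mu_{p+1}$. So \ref{mainchev} applies to $H$, and
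the Sylow subgroups of $G(k)$ are good.
\end{blank}

\begin{ex}
The groups $SL_n$ with $p\mid n$ are outside Guillot's theorem, and our method
does not reach them either. The Sylow $3$-subgroup of $SL_3(\F_4)$ is extraspecial
of order $27$ and exponent $3$. Its four subgroups of order $9$ meet pairwise in
the centre. Choosing on each of them any character trivial on the centre defines
an element of the inverse limit. The limit thus has dimension at least $4$ in
degree one, whereas $CH^1$ has dimension $2$. So this Sylow subgroup is not good.
\end{ex}

\end{document}
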